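# The logical strength of global choice in dependent type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park recently showed that global choice does not imply excluded middle in type theory with an impredicative universe of propositions. We determine the logic that it does imply. In intensional type theory, global choice is constructive: it is realized by a λ-term, consistent with Church's thesis, and conservative over intuitionistic predicate logic. With function extensionality, it implies proof irrelevance. With proof irrelevance, as in Lean, its propositional logic is exactly Gödel–Dummett logic. It then proves every theorem of classical higher-order arithmetic, and every first-order arithmetical theorem of the fully classical type theory.

## 1. Introduction

### 1.1 Setting

Let **T** be intensional Martin-Löf type theory with:

- Π-types, with judgmental β, η and congruence under λ (the ξ-rule);
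- the inductive types 0, 1, +, Σ, ℕ, W and identity types, all eliminating into every universe;
- cumulative universes Prop ⊆ Type₀ ⊆ Type₁ ⊆ ⋯, each an element of the next.

Prop is impredicative and contains the identity types. Universes are à la Tarski, and we omit the decodings. This is an intensional version of Park's theory [Par26] and corresponds to a fragment of Rocq's.

Put 2 := 1 + 1, ⊥ := ∀P:Prop. P, and

‖X‖ := ∀P:Prop. (X → P) → P,  |x| := λP k. k x.

The connectives ∧, ∨, ∃ are the truncations of ×, +, Σ. We consider the following principles, at all universe levels.

| Name | Statement |
|---|---|
| GC (global choice) | choice : ΠX. ‖X‖ → X |
| PI (proof irrelevance) | ∀(p : Prop)(h h′ : p). h = h′ |
| DE (decidable equality) | ∀A (a b : A). a = b ∨ a ≠ b |
| WEM (weak excluded middle) | ∀p. ¬p ∨ ¬¬p |
| Lin (linearity) | ∀p q. (p → q) ∨ (q → p) |
| FunExt | pointwise equal dependent functions are equal |
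| PropExt | ∀p q. (p ↔ q) → p = q |

Gödel–Dummett logic LC is intuitionistic propositional logic with the linearity schema.

### 1.2 Previous results

With PropExt, choice implies excluded middle by Diaconescu's argument [Dia75]. Werner showed that choice and PI imply DE [Wer08]. Park's staged-set model shows that GC does not imply excluded middle, even with PI, FunExt and quotients [Par26]. That model validates Lin and classical arithmetic, which leaves the question whether these features are forced by choice.

Excluded middle and choice imply PI [BB96]. WEM implies the double negation of each instance of PI, by Spiwack's form of Hurkens' paradox [Spi15].

In first-order logic without equality, the guarded ε-operator is conservative [Min12]. The stronger unguarded operator gives linearity under a decidability assumption [Bel93].

Church's thesis is consistent with predicative Martin-Löf type theory. This was shown without the ξ-rule in [IMMS18] and with it by Pédrot [Péd24]; see also [Yam20]. Forster asks which choice axioms are compatible with Church's thesis in Rocq's type theory [For21], and notes the difficulty posed by impredicativity [For22, Appendix A].

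### 1.3 New results

**Theorem A.** In T + GC, the principles PI, DE, WEM and Lin are equivalent, and FunExt implies all of them.

The implication PI ⇒ DE is Werner's. The main new implications are FunExt ⇒ PI and PI ⇒ Lin.

**Theorem B.**

1. T + GC + PI proves excluded middle and comprehension for all formulas of arithmetic in all finite types, read extensionally (§4). In particular it proves Markov's principle and the limited principle of omniscience.
2. For a sentence φ of first-order arithmetic, the following are equivalent:
   - (i) T + GC + PI proves φ;
   - (ii) T + GC + FunExt + PropExt proves φ;
   - (iii) for some n, ZFC + "there are n inaccessible cardinals" proves φ.

**Theorem C.** T + GC is consistent with the conjunction of Church's thesis, Markov's principle and uniqueness of identity proofs.

Moreover, take a closed term of type ℕ in T + GC. Replace its types by a constant ⋆ and choice by λX h. h ⋆ (λx.x). The resulting untyped program reduces to a numeral, and provably equal terms give the same numeral.

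**Theorem D.**

1. A relational first-order sentence without equality is provable in T + GC, for an arbitrary inhabited domain and arbitrary Prop-valued predicates, if and only if it is provable in intuitionistic predicate logic.
2. The universal closure of a propositional formula is provable in T + GC + PI if and only if the formula belongs to LC. The same holds for T + GC + FunExt, and for Park's extensional theory with global choice, with or without the further rules of [Par26, §5].

Together with Diaconescu's theorem, these give three levels.

| Added to T + GC | Propositional logic | Arithmetic |
|---|---|---|
| nothing | intuitionistic | compatible with Church's thesis |
| PI, FunExt, or both | LC | classical |
| PropExt | classical | classical |

PI is built into Lean, and the derivations from PI below can be carried out there, with explicit lifts in place of cumulativity. So in Lean as specified in [Car19], every first-order arithmetical theorem provable from the three standard axioms is provable from `Classical.choice` alone.

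Theorems A and B also hold when GC is replaced by the ordinary axiom of choice,

(∀x:A. ∃y:B. R x y) → ∃f. ∀x. R x (f x).

Indeed, take A := ΣX. ‖X‖ and B := ΣX. X, and let R be equality of first components. This gives ‖GC‖ at each level, which suffices for proving propositions.

The metatheory for the models is ZFC with inaccessible cardinals κ₀ < κ₁ < ⋯, as in [Par26].

## 2. Indiscernible points

Until the proof of Theorem B(2), we argue inside type theory.

A proposition p is *stable* if ¬¬p → p. When the goal is stable, we may remove double negations from hypotheses and make finitely many classical case distinctions. Under GC, the types X and ‖X‖ are logically equivalent. We may then use ∨ and ∃ as + and Σ, and eliminate ⊥ into any type.

For x, y : X, write **x ∼ y** for |x| = |y|. This is an equivalence relation. Under GC, put ε(x) := choice X |x|. Then:

- **(F1)** Every function f preserves ∼, since |f x| is judgmentally λP k. |x| P (k ∘ f).
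- **(F2)** If x ∼ y, then ε(x) = ε(y).

The next lemma uses no axioms. Its proof is Coquand's variant of the Reynolds–Hurkens paradox [Coq23], applied to stable propositions as in [Spi15].

**Lemma 2.1.** ¬¬∃p q : Prop. p ∼ q ∧ p ∧ ¬q.

*Proof.* Assume there are no such p and q. Let Ω := ‖Prop‖, which is a proposition. For w : Ω put

τ(w) := ∀q. |q| = w → ¬¬q.

By the assumption, τ|φ| ↔ φ for every stable φ. For p : X → Ω write x ∈ p for τ(p x), and write {x | φ} for λx. |φ|. Comprehension then holds for stable φ.

Let QX := (X → Ω) → Ω, and Qf := λu p. u (p ∘ f) for a function f. Define

- A := ∀X:Prop. (QX → X) → X;
- in : QA → A by in u := λX f. f (Q(λa. a X f) u);
- out : A → QA by out a := a (QA) (Q in);
- ρ := in ∘ out.

By β-reduction, out (in u) p is u (p ∘ ρ). In particular, p ∈ out(ρx) is the same proposition as p ∘ ρ ∈ out x. Put

P := {x | ∀p. ρx ∈ p → p ∉ out x},

U := {p | ∀x. x ∈ p → p ∉ out x},

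and x₀ := in U. Both defining formulas are stable.

(a) If x ∈ P, then ρx ∈ P: instantiate the hypothesis at p ∘ ρ.

(b) If p ∈ U, then p ∘ ρ ∈ U: instantiate the hypothesis at ρx.

(c) If p ∈ U, then x₀ ∉ p. Indeed, x₀ ∈ p would give p ∉ out x₀, that is, p ∘ ρ ∉ U, contradicting (b).

(d) P ∈ U. Indeed, if x ∈ P, then ρx ∈ P by (a), so P ∉ out x by the definition of P.

(e) x₀ ∈ P. Indeed, if ρx₀ ∈ p, then x₀ ∈ p ∘ ρ. So p ∘ ρ ∉ U by (c), which says p ∉ out x₀.

Statements (c), (d) and (e) are contradictory. ∎

## 3. Proof of Theorem A

We work in T + GC. The argument passes through a weak form of proof irrelevance for the two elements of 2:

**(∗)** ¬¬(0 ∼ 1).

**Proposition 3.1.** FunExt implies (∗).

*Proof.* Assume ¬(0 ∼ 1). The goal is ⊥, so finitely many case distinctions are allowed. By FunExt, any two functions on a refutable domain are equal, and any two proofs of a negation are equal. By Lemma 2.1, fix t₀, t₁ : Prop with t₀ ∼ t₁ and t₀ ≠ t₁.

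*Step 1. There is a type S with points s₀, s₁ such that*

s₀ ∼ s₁,  s₀ ≠ s₁,  ∀s. ¬¬(s = s₀ ∨ s = s₁).

For r, z : Prop and w : r → Prop, let

Y(r, w) := Σ(t : Prop). Π(h : r). t = w h,

G(r, z) := fst (ε (z, λ_. refl)),

where ε is taken at the type Y(r, λ_. z).

If r holds, then G(r, z) = z, by the second component of the chosen element.

If ¬r, then G(r, t₀) = G(r, t₁). To see this, let y(w, t) : Y(r, w) be t paired with the vacuous proof, and put H(w, t) := fst(ε(y(w, t))). By FunExt, G(r, z) = H(λ_. z, z), and H(w, t) does not depend on w. By (F1) and (F2), H(w, t₀) = H(w, t₁).

Let t′ be the common value of G(t₁ ≠ t₁, t₀) and G(t₁ ≠ t₁, t₁). One of t₀, t₁ differs from t′; call it z. Put g(x) := G(x ≠ t₁, z). Then g(x) = z if x ≠ t₁, and g(x) = t′ if x = t₁. So g lifts to a function from Prop to

S := Σ(t : Prop). ¬¬(t = z ∨ t = t′).

Let s₀ and s₁ be the images of t₀ and t₁. Then s₀ ∼ s₁ by (F1). Their first components are z and t′, and elements of S with equal first components are equal. This gives the other two properties.

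*Step 2. A constant map.* For a type B put

X(B) := Σ(s : S). (s ≠ s₁ → B) × (s ≠ s₀ → B),

j(s, b, b′) := (s, λ_. b, λ_. b′).

By FunExt, j(s₀, b, b′) does not depend on b′, and j(s₁, b, b′) does not depend on b. Hence for all b, b′ : B,

j(s₀, b, b) = j(s₀, b, b′) ∼ j(s₁, b, b′) = j(s₁, b′, b′) ∼ j(s₀, b′, b′).

By (F2), all values of the map k_B(b) := ε(j(s₀, b, b)) are equal.

*Step 3. A pigeonhole argument.* For a triple σ = (σ₀, σ₁, σ₂) of elements of S, let

B(σ) := (σ₀ ≠ s₀) + (σ₁ ≠ s₀) + (σ₂ ≠ s₀).

Let c ∈ {0,1} and v ∈ {0,1,2}. Say that (s, f₀, f₁) : X(B(σ)) has *colour c and value v* if there is h : s ≠ s_{1−c} such that f_c h lies in summand v. The choice of h does not matter. By Step 1, any given element may be assumed to have a colour and a value.

Fix ν : s₁ ≠ s₀. For a nonempty I ⊆ {0,1,2}, let σ^I have s₁ at the positions in I and s₀ elsewhere. By Step 2, the element

z_I := k_{B(σ^I)}(in_i ν)

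does not depend on i ∈ I. Any value of z_I lies in I, because the other summands are empty.

Start with I₀ = {0,1,2}. For m = 0, 1, 2, choose a colour and a value v_m of z_{I_m}, and let I_{m+1} := I_m ∖ {v_m}. The three values are distinct, and two of the three colours agree. So there are nonempty sets I ⊂ I′ such that z_I and z_{I′} have the same colour c and distinct values v and v′.

For s : S, let σ(s) have s₁ on I, have s on I′ ∖ I, and have s₀ elsewhere. Then σ(s₀) and σ(s₁) are judgmentally σ^I and σ^{I′}. Fix i ∈ I and put

z(s) := k_{B(σ(s))}(in_i ν).

Then z(s₀) = z_I and z(s₁) = z_{I′}.

The statement fst z(s) ≠ s_{1−c} holds at s₀ and at s₁. It is a negation, so by Step 1 it has a proof h(s) for every s. Apply the component f_c of z(s) to h(s), and let θ(s) be the index of the resulting summand.

This defines θ : S → {0,1,2} with θ(s₀) = v and θ(s₁) = v′. Compose θ with a map to 2 that sends v to 0 and v′ to 1. By (F1) we get 0 ∼ 1, a contradiction. ∎

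**Lemma 3.2.** The principles (∗), DE and PI are equivalent, and WEM implies them.

*Proof.* (∗) ⇒ DE. We adapt the argument of [Wer08]. For a, b : A put

u(a,b) := ε(inl refl) : (a = a) + (b = a),

v(a,b) := ε(inr refl) : (a = b) + (b = b).

Compare their tags in 2. If the tags agree, then u is a right injection or v is a left injection, so a = b.

Conversely, (∗) and (F1) give ¬¬(x ∼ y) for any two elements of any type. By (F2) and stability of equality in 2, the tags of u(a,a) and v(a,a) agree. By identity elimination, the tags agree whenever a = b. So a = b is decidable.

DE ⇒ (∗) and WEM ⇒ (∗). The goal is stable, so take p and q as in Lemma 2.1. Either hypothesis gives a function Prop → 2 that separates them: decide x = p, or decide ¬x. Now apply (F1).

(∗) ⇒ PI. We have DE, so (∗) gives |0| = |1|. Given h, h′ : p, apply both sides to p and to the function 2 → p with values h and h′. This gives h = h′.

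Finally, PI ⇒ (∗) because ‖2‖ is a proposition. ∎

Write cst_r x for the constant function λ(_ : r). x.

**Proposition 3.3.** PI implies Lin.

*Proof.* We have DE by Lemma 3.2. Given p and q, choice provides c : p ∨ q → 2 such that c h = 0 implies p and c h = 1 implies q.

Let r := p ∧ q, fix m : r → p ∨ q, and put

F := λh. c (m h) : r → 2.

For any h₀ : p ∨ q, PI at the proposition r → p ∨ q gives m = λ_. h₀. Hence F = cst_r (c h₀).

Use DE in r → 2. If F ≠ cst_r 0, then c h₀ = 1 for every h₀, so p → q. If F ≠ cst_r 1, then likewise q → p.

In the remaining case cst_r 0 = cst_r 1, and so ¬r. Decide whether cst_p 0 = cst_p 1.

- If so, then ¬p, and hence p → q.
- If not, then ¬¬p. Indeed, ¬p would give a map p → r, and precomposing with it would turn cst_r 0 = cst_r 1 into cst_p 0 = cst_p 1. From ¬¬p and ¬r we get ¬q, and hence q → p. ∎

Lin applied to p and ¬p gives WEM. This completes the proof of Theorem A. The argument needs only the universes Prop and Type₀, so it also applies to Park's one-universe theory.

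## 4. Proof of Theorem B

We work in T + GC + PI, so Lin and WEM are available. By WEM, stable propositions are decidable.

**Lemma 4.1.** If ¬¬g and a : g → ℕ, then there is n : ℕ with a h = n for all h : g.

*Proof.* Write cst for cst_g. If h₀ : g, then PI gives λh. h = λh. h₀. Composing with i and using η, we obtain

(1) i = cst (i h₀) for every i : g → ℕ and h₀ : g.

Put C(i) := ∃n. ∀h. i h = n. The goal is G := C(a).

For any proposition q, Lin applied to q and q → G yields (q → G) ∨ ((q → G) → G). By choice there is therefore D : (g → ℕ) → 2 such that

- if D(i) = 1, then C(i) → G;
- if D(i) = 0, then (C(i) → G) → G.

If D(cst 0) = 1 or D(a) = 0, then G follows at once. So assume D(cst 0) = 0 and D(a) = 1.

For h : g, equation (1) gives D(cst (a h)) = 1. A bounded search then finds n_h with

D(cst n_h) = 0 and D(cst (n_h + 1)) = 1.

Put i := λh. n_h and i′ := λh. n_h + 1. By (1), g implies D(i) = 0 and D(i′) = 1. These equations are stable and ¬¬g holds, so they hold outright.

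Clearly C(i) → C(i′). Since D(i′) = 1, we get C(i) → G. Since D(i) = 0, we get G. ∎

**Proof of B(1).** The finite types are generated from ℕ by →. Define ≈ to be equality at ℕ, and at function types put

f ≈ f′ := ∀x x′. x ≈ x′ → f x ≈ f′ x′.

These are stable partial equivalence relations. Atomic formulas are equations between numerical terms. The *extensional reading* of a formula restricts its variables to those x with x ≈ x, so that every formula respects ≈. The restriction is vacuous at ℕ and at ℕ → ℕ. Under FunExt it is vacuous at all types.

Suppose ¬¬g. Define gl_σ : (g → σ) → σ by Lemma 4.1 and choice at σ = ℕ, and by

gl_{σ→τ}(a) := λx. gl_τ(λh. a h x).

By induction on σ, if h : g and a h ≈ y, then gl_σ(a) ≈ y.

We show by induction that every formula is stable, and hence decidable. This is clear for atoms, ∧, → and ∀. A disjunction of decidable propositions is decidable.

For the existential case, let g := ∃x. x ≈ x ∧ ψ(x) and assume ¬¬g. Choice gives a : g → σ that selects witnesses. Put x := gl_σ(a). Then g implies x ≈ x ∧ ψ(x). This conclusion is stable, so it holds, and g follows.

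Finally, choice turns decidability into a characteristic function. This function respects ≈ because the formula does, which gives comprehension. ∎

**Proof of B(2).** (i) ⇒ (ii) holds because PropExt implies PI (see [For21]).

(ii) ⇒ (iii) follows from the standard set-theoretic model [Wer97, Car19]. A derivation mentions finitely many universes, and its interpretation needs only finitely many inaccessibles.

For (iii) ⇒ (i), we use the sets-as-trees interpretation [Acz78, Wer97] with a negative reading of the logic (compare [Fri73, Car26]). Let M_i := W(X : Type_i). X. For a = sup(X,f) and b = sup(Y,g), define recursively

a ≐ b := (∀x. ¬¬∃y. f x ≐ g y) ∧ (∀y. ¬¬∃x. f x ≐ g y),

z ∈ b := ¬¬∃y. z ≐ g y.

Read ∨ and ∃ under double negation. Every set-theoretic formula then denotes a stable predicate that respects ≐, so classical logic is sound.

Extensionality holds by definition, and ∈-induction by induction on trees. Pairs, unions and ω are given by the usual trees. For a = sup(X,f), the remaining axioms use the following index types, all in Type_i.

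- Separation by ψ uses Σx. ψ(f x).
- The power set uses X → Prop.
- Collection for R uses Σx. ∃y. R(f x, y), with choice selecting y.

So M_i satisfies ZF. Moreover, separation and collection hold for all stable predicates that respect ≐, whether or not they are definable in M_i.

For i < n, cumulativity gives a map ι : M_i → M_n. It preserves and reflects ≐ and ∈, and its image is transitive. This image is the extension of U_i := sup(M_i, ι) : M_n.

The set U_i contains ω and is closed under pairs and unions. Apply separation and collection in M_i to predicates defined using M_n. This shows that U_i is closed under power sets, and under ranges of functions a → U_i with a ∈ U_i.

Thus U₀ ∈ ⋯ ∈ U_{n−1} are Grothendieck universes in M_n. Provably in ZF, their heights are inaccessible in the constructible universe L. Arithmetic is absolute for L, so (iii) implies that φ holds in M_n.

The von Neumann numerals embed ℕ into M_n. The embedding preserves addition and multiplication, by induction, and every member of ω is not not ≐ to a numeral. Hence the truth of φ in M_n is equivalent to the negative translation of φ over ℕ. By B(1), this is equivalent to φ. ∎

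## 5. A model in which choice computes

In the model, each element has exactly one realizer, as in partitioned assemblies [RR90]. We also use three known devices:

- every type contains the neutral terms, as in normalization models [Alt93, Bar10];
- functions are encoded by their traces [Acz99];
- oracles act only on closed normal terms, like Church's δ and Pédrot's quote [Péd24].

The neutral terms make the realizer of a function unique. This uniqueness validates the ξ- and η-rules.

### 5.1 Realizers

Fix a countable index set J and a countable tree K with root o, in which every node has finitely many predecessors. Untyped terms are built from variables by abstraction, application and the following symbols of fixed arity:

- *constructors* ⋆, zero, suc, inl, inr, pair, sup, and a nullary *token* ⟨u⟩ for each u ∈ K;
- *eliminators* E₀, E₁, E₊, E_Σ, E_ℕ, E_W;
- unary *oracles* δ_j, for j ∈ J.

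The reduction rules include β, η and:

- E₁(⋆; m) → m;
- E₊(inl a; m, m′) → m a and E₊(inr a; m, m′) → m′ a;
- E_Σ(pair(a,b); m) → m a b;
- E_ℕ(zero; m, m′) → m and E_ℕ(suc a; m, m′) → m′ a E_ℕ(a; m, m′);
- E_W(sup(a,f); m) → m a f (λy. E_W(f y; m)).

Let Λ_u be the set of closed terms all of whose tokens are ≤ u. A term is *ground* if it lies in some Λ_u, and its *level* is the least such u. A term is *normal* if it has no redex for the rules above and no subterm δ_j(t) with t ground.

The last parameter of the model is a family of partial functions F_j on ground normal terms. We require F_j(d) ∈ Λ_u, where u is the level of d. Whenever F_j(d) is defined, we add the rule

δ_j(d) → F_j(d).

All rules are left-linear. The oracle rules create no overlaps, since their arguments are normal. The only critical pairs are therefore the trivial ones between β and η. A left-linear higher-order rewrite system whose critical pairs are all trivial is confluent [OR94].

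Write ≃ for convertibility. Normal terms are irreducible. So if t is convertible to a normal term, that term is unique and t reduces to it. We call it nf(t).

A term is *neutral* if it is normal, not ground, and neither an abstraction nor headed by a constructor. The definitions give:

- **(R1)** Each Λ_u is closed under reduction and contains no neutral term.
- **(R2)** Variables are neutral. If n is neutral and d, d₁, …, d_k are normal, then n d and E(n; d₁, …, d_k) are neutral for each eliminator E.
- **(R3)** If d is normal and not ground, then δ_j(d) is neutral.

### 5.2 Types

An *element* is a pair a = (r(a), v(a)). Here r(a) is a normal term, called the *realizer* of a, and v(a) is any set. For neutral n put ↑n := (n, ∅), and let Ne be the set of these elements.

A *realized set* is a set of elements that includes Ne. It is *thin* if v(a) = ∅ for all its members.

**Functions.** Let A be a realized set, and let B be a family of realized sets over A. A term t *tracks* a function f ∈ ∏_{a∈A} B(a) if t r(a) ≃ r(f(a)) for all a ∈ A.

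**Lemma 5.1.** If t tracks f, then nf(t) exists and depends only on f.

*Proof.* For a variable y not free in t, we have t ≃ λy. t y ≃ λy. r(f(↑y)). The last term is normal, or η-reduces in one step to a normal term. Given two trackers, choose y fresh for both. ∎

Represent a tracked function f by the element

[f] := ( nf(t), {(a, z) : a ∈ A, z ∈ v(f(a))} ),

and let Π(A,B) be the set of these elements. The element [f] determines f, because r(f(a)) = nf(r([f]) r(a)) and v(f(a)) can be read off the second component. Write [f]·a := f(a).

For neutral n, the function a ↦ ↑(n r(a)) is represented by ↑n. So Π(A,B) is a realized set. **If every B(a) is thin, then Π(A,B) is thin, whatever the size of A.**

**Inductive types.** For a constructor c put

c(a₁,…,a_k) := ( c(r(a₁),…,r(a_k)), (a₁,…,a_k) ),

where the empty tuple is ∅. Interpret each of 0, 1, A + B, Σ(A,B), ℕ and W(A,B) as the least set that includes Ne and is closed under the corresponding constructors.

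For W, the constructor is sup(a,f), where a ∈ A and f represents a tracked function from B(a) into the set being defined. This clause is monotone. It closes off at any infinite regular cardinal above the sizes of all B(a).

The identity type of a and b is Ne ∪ {(⋆,∅)} if a = b, and Ne otherwise. It is thin. Its constructor is ⋆ and its eliminator symbol is E₁.

Each member of an inductive type is either some ↑n or, uniquely, a constructor applied to elements. Given a motive and a list m of methods, define elim by the usual recursion equations on constructors, and by

elim(↑n) := ↑E(n; r(m)).

This value lies in the motive by (R2). Induction on a shows that

(2) r(elim(a)) ≃ E(r(a); r(m)).

Each constructor case is the corresponding reduction rule. In the case sup(a,f), the induction hypothesis shows that b ↦ elim(f·b) is tracked by λy. E_W(r(f) y; r(m)). So this function is represented by an element, which is passed to the method. For identity types, the constructor case occurs only when the endpoints are equal, so the method has the required type.

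**Universes.** Let Type_i consist of all pairs (d, X) with d normal and X ∈ V_{κ_i} a set of elements. Let Prop consist of those pairs in which every member of X has second component ∅. These are realized sets. Decode by

El(d, X) := X ∪ Ne.

The code of a realized set X is (⋆, X). The universes are nested, and each belongs to the next. Type_i is closed under all the type formers because κ_i is inaccessible. Prop contains the identity types and is closed under arbitrary products, by thinness.

### 5.3 Soundness

**Proposition 5.2.** This structure is a model of T + GC. Every closed term denotes an element whose realizer lies in Λ_o.

*Proof.* We give a category with families [Hof97]. A context is a set Γ of n-tuples of elements, for some n. A type over Γ is a family of realized sets.

A term is a section s for which there is a token-free untyped term t, with free variables among x₁, …, x_n, such that

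t[r(γ₁)/x₁, …, r(γ_n)/x_n] ≃ r(s(γ)) for all γ ∈ Γ.

We again say that t tracks s. Two terms are equal when they are equal as sections. Context morphisms are functions with tracked components. Substitution is precomposition, and context extension appends a coordinate. Trackers compose by substitution.

Apply the operations of §5.2 pointwise in γ. They commute strictly with substitution, and they preserve tracking:

- If t tracks s over Γ.A, then the instance of λx_{n+1}. t at γ tracks a ↦ s(γ,a). By Lemma 5.1, the section γ ↦ [a ↦ s(γ,a)] is defined and is tracked by λx_{n+1}. t.
- Application and constructors are tracked by application and constructors.
- Eliminators are tracked by (2).
- The codes of the type formers are tracked by ⋆.

The β- and η-rules hold because f ↦ [f] is a bijection from tracked functions to Π(A,B). The remaining computation rules and the decoding equations hold by definition.

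It remains to interpret choice. For a realized set X let

X̄ := {(r(a), ∅) : a ∈ X}.

This is a thin realized set. The surjection π : X → X̄ is tracked by λx.x. In the metatheory, choose a section s_X of π for every X in the universe. Each s_X preserves realizers. For h ∈ ‖X‖ put

choice(X, h) := s_X( h · (⋆, X̄) · [π] ).

The realizer of this element is nf(r(h) ⋆ (λx.x)). So choice is tracked by λX h. h ⋆ (λx.x).

The last assertion of the proposition follows from (R1). ∎

Since 0 denotes Ne, it has no closed term. The same holds for ⊥, which maps to 0.

## 6. Proof of Theorem C

Let K have one node, so that ground means closed. Let J = ℕ, and let F_j be the j-th partial computable function from closed normal terms to closed terms. Normality is decidable and reduction is computably enumerable. Hence nf is partial computable.

Call an element *closed* if its realizer is closed. The closed elements of ℕ are exactly the numerals.

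**Lemma 6.1.** Suppose that for every closed a ∈ A, the term F_j(r(a)) is the realizer of an element of B(a). Then Π(A,B) has a closed element with realizer λx. δ_j(x).

*Proof.* Send each closed a to such an element. Send every other a to ↑δ_j(r(a)), using (R3). ∎

**Church's thesis.** Let run(e,n,k) be the primitive recursive function that returns y + 1 if machine e halts on n with output y within k steps, and 0 otherwise. We validate the strong form

Π(f : ℕ → ℕ). Σe. Πn. Σk. run(e,n,k) = suc(f n).

Let f be closed. It maps numerals to numerals, and its value at n is computed by normalizing r(f) n. So an index e of this function is computable from r(f).

Given e and a numeral n, search for a halting time k. The model evaluates run correctly on numerals, because T does so judgmentally. Hence pair(k, ⋆) realizes an element of the innermost Σ-type.

By Lemma 6.1 and the s-m-n theorem, the product over n has a closed element whose realizer is computable from e. Pair it with e, and apply Lemma 6.1 to the product over f.

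**Markov's principle.** Let f : ℕ → 2 be closed, and put Z := Σn. f n = 1. Suppose ¬¬Z has a closed element.

If Z had no closed element, Lemma 6.1 would vacuously give a closed element of ¬Z, and hence of ⊥. So f has the value 1 at some numeral n. Unbounded search computes the realizer pair(n, ⋆) from r(f). Now apply Lemma 6.1 twice.

**Uniqueness of identity proofs.** Any two closed elements of an identity type are both (⋆,∅), so ⋆ realizes their equality. Apply Lemma 6.1 to each quantifier, with a constant function F_j each time.

**Computation.** The tracker built in Proposition 5.2 for a term of T + GC is the program described in Theorem C. For a closed term of type ℕ, it reduces to the realizer of a closed element, which is a numeral. A closed proof of an equation forces the two denotations to be equal. ∎

With choice, Church's thesis refutes WEM and even the weak limited principle of omniscience [For21]. So the model refutes every principle in Theorem A. It also shows that uniqueness of identity proofs cannot replace PI in Theorems A and B.

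## 7. Proof of Theorem D

### 7.1 Intuitionistic predicate logic

Intuitionistic logic is sound in T. For the converse we turn a Kripke countermodel into an instance of §5, in the spirit of [Läu70].

Let φ be intuitionistically unprovable. By Kripke completeness [TvD88], φ fails at the root o of a model on a countable tree K, with nonempty increasing domains D_u ⊆ ℕ. Let J be the set of sentences with parameters in ℕ.

For x ∈ D_u let [u,x] be the element (pair(⟨u⟩, x), ∅), where x is written as a numeral. Interpret the domain as the set D consisting of Ne and all the elements [u,x].

Interpret a predicate R at arguments [u₁,x₁], …, [u_n,x_n] by the code

(⋆, {(⟨v⟩, ∅) : v ⊩ R(x₁,…,x_n)}),

and by (⋆, ∅) if some argument is neutral. This predicate is tracked by λx₁…x_n. ⋆.

By GC, we may read ⊥, ∧, ∨, ∃ as 0, ×, +, Σ. Each ψ ∈ J then denotes a realized set ⟦ψ⟧. It does not depend on which elements [u,x] represent the parameters x.

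To specify the oracles, we define a normal term w(ψ,u) ∈ Λ_u whenever u ⊩ ψ.

| ψ | w(ψ,u) |
|---|---|
| atomic | ⟨u⟩ |
| α ∧ β | pair(w(α,u), w(β,u)) |
| α ∨ β | inl w(α,u) if u ⊩ α, and inr w(β,u) otherwise |
| ∃x. α(x) | pair(r([u,x]), w(α(x),u)), for the least witness x ∈ D_u |
| α → β, or ∀x. α(x) | λy. δ_ψ(pair(⟨u⟩, y)) |

For a ground normal term d of level v, put

- F_{α→β}(d) := w(β, v), if v ⊩ β;
- F_{∀x.α(x)}(d) := w(α(x), v), if d = pair(⟨u⟩, r([u′,x])) and v ⊩ α(x).

The oracles are undefined otherwise. These definitions refer only to the Kripke model, so they are not circular.

**Lemma 7.1.** Let the parameters of ψ lie in D_u.

(i) If u ⊩ ψ, then w(ψ,u) realizes an element of ⟦ψ⟧.

(ii) If ⟦ψ⟧ has an element with realizer in Λ_u, then u ⊩ ψ.

*Proof.* We use simultaneous induction on ψ. By (R1), an element as in (ii) is not neutral.

For ⊥ there is no such element. For an atom, it is (⟨v⟩, ∅) with v ≤ u and v ⊩ ψ, so u ⊩ ψ. For ∧, ∨ and ∃, it is a constructor applied to elements with realizers in Λ_u, and the induction hypothesis applies. In the existential case, the witness [u′,x] has u′ ≤ u, so x ∈ D_u. In all these cases (i) is immediate.

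Let ψ be α → β. For (ii), take f ∈ ⟦ψ⟧ with r(f) ∈ Λ_u, and let v ≥ u force α. By (i) for α, there is a ∈ ⟦α⟧ with r(a) ∈ Λ_v. Then r(f·a) ∈ Λ_v by (R1). So v ⊩ β by (ii) for β.

For (i), let a ∈ ⟦α⟧ and put d := pair(⟨u⟩, r(a)). If d is not ground, send a to ↑δ_ψ(d). Otherwise d has a level v ≥ u, and r(a) ∈ Λ_v. By (ii) for α we have v ⊩ α, and hence v ⊩ β. Send a to an element of ⟦β⟧ with realizer w(β,v), which exists by (i) for β. The resulting function is tracked by w(ψ,u).

Let ψ be ∀x. α(x). For (ii), apply the given element to [v,x], for each v ≥ u and x ∈ D_v.

For (i), let a ∈ D and form d as before. If d is not ground, send a to ↑δ_ψ(d). Otherwise a = [u′,x], and the level of d is v = max(u,u′). Then x ∈ D_v and v ⊩ α(x). Send a to an element with realizer w(α(x),v). Again the function is tracked by w(ψ,u). ∎

Suppose T + GC proves φ for all inhabited domains and all predicates. Instantiate the proof at D, at some element [o,x], and at the predicates above. All these arguments have realizers in Λ_o. So ⟦φ⟧ has an element with realizer in Λ_o. Lemma 7.1 gives o ⊩ φ, a contradiction. This proves D(1).

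### 7.2 Gödel–Dummett logic

Equality reflection gives FunExt. So by Theorem A, every theory in D(2) proves Lin, and hence all of LC.

Conversely, Park's model with stages ℕ interprets all these theories [Par26, §§3–5, including Remark 3.2]. By [Par26, Lemma 4.1], its truth values form the chain ℕ ∪ {∞}, with the following operations:

- ∧ is max, ∨ is min, and ⊥ is ∞;
- p → q is 0 if q ≤ p, and q otherwise;
- quantification over Prop is supremum.

A closed proposition has a closed term in that model exactly when its value is 0. By Dummett's completeness theorem [Dum59], the formulas that always take the value 0 in this chain are exactly those of LC. This proves D(2). ∎

## 8. Scope

The model of §5 is given for T. We have not treated Rocq's general scheme of inductive definitions. For T + GC + PI we have determined the propositional logic and the first-order arithmetic, but not the pure predicate logic. The proofs have not been machine-checked.
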